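# Optimal bounds and protocols for nonergodicity control in the tilted Fermi-Hubbard chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Preserving the memory of an initial many-body state with bounded fields is a basic task of quantum control. For the tilted Fermi-Hubbard chain, deep reinforcement learning has produced policies that perform about as well as Wannier-Stark localization, leaving open how much better one can do. We determine the optimum to leading order in J/M, where J is the hopping and M bounds the tilt and the interaction. The least time-averaged infidelity per spin domain wall is γ\*(J/M)², with γ\* = 1.803…, whereas Wannier-Stark localization gives 4(J/M)². No learned policy can do better. The optimum is attained by a constant tilt and a square-wave interaction, and an exact echo extends it to infinite times. The same constant fixes the optimal imbalance of the infinite chain. At M = 10J, the value used in the learning study, we prove that two short pauses of the tilt already outperform Wannier-Stark localization for every initial state tested there.

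## I. Introduction

Tilted Fermi-Hubbard chains can retain their initial configuration through kinetic constraints and many-body scars [1,2]. Time-dependent fields offer further protection, as in dynamic localization [3], Floquet flat bands [4] and dynamical freezing [5]. These mechanisms raise a quantitative question: how much memory can be kept with a given field strength?

Ye and Lai [6] addressed this question with deep reinforcement learning (DRL). Their agent varies the tilt and the interaction within [−10J, 10J] to maximize the accumulated fidelity or imbalance. It learns to saturate the tilt while changing the interaction irregularly. The reported performance is comparable to Wannier-Stark localization, meaning maximal constant tilt and no interaction. We know of no better protocol for this task and no bound on the optimum. General results on gap protection [7–9] bound the leakage from above, but do not say how small a bounded control can make it.

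In this paper, we find the leading-order optimum and protocols that reach it. The main step is a sharp inequality for two plane curves that share one curvature budget.

Several tools come from earlier work. The representation of first-order errors by curves of bounded curvature [10] is due to Zeng, Barnes and co-workers [11,12], who used it to shorten single-qubit gates. Reversing Hubbard dynamics by a phase imprint and a sign change of the interaction is due to Cucchietti [13]. Fast loading of a dressed state is a shortcut to adiabaticity [14], and superexchange is known to be tunable by tilts and drives [15,16]. The new results are the sharp inequality, the resulting bound on all many-body controls, and its attainment at all times with bounded fields.

Section II introduces the model and the protocols. Section III states the results, Sec. IV interprets them, and Sec. V discusses their limitations. The proofs are in the appendices. No simulations are used.

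## II. Model and control method

### A. Tilted Fermi-Hubbard chain with bounded controls

We set ħ = M = 1 and ε = J/M. Up to a constant, the Hamiltonian of Ref. [6] is

$$H(t)=-\epsilon K+\Delta(t)X+U(t)D,\qquad |\Delta|,|U|\le 1,\tag{1}$$

$$K=\sum_{j,\sigma}(c^\dagger_{j+1,\sigma}c_{j,\sigma}+\text{h.c.}),\qquad X=\sum_j j(n_j-1),\qquad D=\sum_j n_{j\uparrow}n_{j\downarrow}.$$

The chain has an even number N ≥ 4 of sites. It is either open or, as in Ref. [6], a ring. On the ring, a hop across the closing bond changes X by ±ν, where ν = N − 1.

*Initial states.* We take $\psi_0=|\sigma_1\dots\sigma_N\rangle$, with one fermion per site and equally many of each spin. A bond joining opposite spins is a wall. Let $w$ count the walls $(j,j+1)$ with $j<N$. Set $w_b=1$ if the closing bond of the ring is a wall, and $w_b=0$ otherwise.

*Controls.* A control is any measurable pair Δ(t), U(t) obeying the bounds. The observations in Ref. [6] are expectation values and do not disturb the state. Every episode of every policy therefore applies such a control.

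*Objective.* The fidelity is $F(t)=|\langle\psi_0|\psi(t)\rangle|^2$. We write $\langle\cdot\rangle_T$ for the average over $[0,T]$.

### B. Method of control

At first order in ε, a fermion crosses a wall to the right or to the left, at an energy cost $\omega_\pm=U\pm\Delta$. The amplitudes are $i\epsilon\zeta_\pm$, where

$$\dot\zeta_\pm=1-i\omega_\pm\zeta_\pm,\qquad |\omega_+|+|\omega_-|\le2.\tag{2}$$

Each wall thus costs $\epsilon^2(|\zeta_+|^2+|\zeta_-|^2)$ in fidelity. Define

$$\gamma(x)=1+\frac{x\cot x+x^2\cot^2x}{2}+\frac{x^2}{3},\qquad \gamma_*=\min_{0<x<\pi}\gamma(x)=1.803\ldots,\tag{3}$$

and let $x_*\approx1.407$ be the minimizer. We use three protocols.

*Square wave.* After five constant loading segments (Appendix C 1), hold Δ = 1 and alternate U between +1 and −1 at intervals $x_*$.

*Echo.* Let $G=e^{-i\pi X}$, so that $G^2=1$ and $GKG=-K$. Suppose a control has propagator $V$. Reversing it in time and negating both fields gives the propagator

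$$\bar V=GV^{-1}G.\tag{4}$$

The cycle $V,G,\bar V,G$ is therefore the identity. Appendix C realizes $G$ exactly with bounded fields.

*Two pauses.* On a ring with N ≥ 8, keep U = 0 and Δ = 1, except for two intervals with Δ = 0. Each lasts $\ell=1/(2\cos\alpha)$. They begin when $\phi=\int\Delta\,dt$ equals $3\pi/2-\alpha$ and $3\pi/2+\alpha$, where

$$\nu\cos\nu\alpha=(-1)^{N/2-1}\cos\alpha,\qquad |\nu\alpha-\pi/2|\le\arcsin(1/\nu).\tag{5}$$

A root exists by the intermediate value theorem.

## III. Optimal nonergodicity control: Results

### A. Optimal fidelity

**Theorem 1.** For sufficiently small ε, the following hold with $C$ depending only on N.

(a) Every control satisfies, for every $T>0$,
$$1-\langle F\rangle_T\ge w\epsilon^2\left(\gamma_*-C\sqrt\epsilon-C/T\right).$$

(b) For $T\le\epsilon^{-3}$, the square wave gives
$$1-\langle F\rangle_T\le\epsilon^2\left[\gamma_*w+\beta+C(1/T+\epsilon+\epsilon^3T)\right].$$

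(c) There is a periodic control whose one-period propagator is exactly the identity and for which, as ε → 0,
$$1-\langle F\rangle_\infty\le\epsilon^2\left[\gamma_*w+\beta+o(1)\right].$$

Here β = 0 if $w_b=0$. If $w_b=1$, the switching interval is shifted by $O(N^{-2})$, and $\beta=O(N^{-2})$ with an absolute constant.

For $w_b=0$, the optimal long-time infidelity is therefore $(\gamma_*+o(1))\,w\epsilon^2$. The lower bound allows controls tailored to the initial state. The optimal controls need no measurements and depend on the spin pattern only through $w_b$. The square wave needs no knowledge of $J$.

### B. Scalability to the infinite chain

In an infinite system the natural objective is local. For a spatially periodic spin pattern with wall density $n_w>0$, let $\mathcal M(t)$ be the unit-cell average of $\langle n_{j,-\sigma_j}\rangle$. This is the density of misplaced fermions. For the Néel state, the imbalance reward of Ref. [6] equals $-4\mathcal M$.

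**Theorem 2.** On the infinite chain, every control satisfies
$$\langle\mathcal M\rangle_T\ge n_w\epsilon^2(\gamma_*-C\sqrt\epsilon-C/T),$$
with $C$ depending only on the pattern. For each η > 0 there is an explicit periodic control, independent of ε, under which every state revives exactly and
$$\langle\mathcal M\rangle_\infty\le n_w\epsilon^2(\gamma_*+\eta)+O_\eta(\epsilon^3).$$

### C. Performance at M = 10J

The next result has explicit constants and uses the Hamiltonian, boundary conditions and field bounds of Ref. [6].

**Theorem 3.** Take a ring with N ≥ 8 and ε = 0.1, and put $w'=w+w_b/\nu^2$. There is a number $E$ with
$$0.993\sqrt{0.02w'}-0.008\le\sqrt E\le\sqrt{0.02w'}+0.008$$
such that

$$1-\langle F\rangle_\infty\le E+0.014\qquad\text{(two pauses)},$$

$$1-\langle F\rangle_\infty\ge0.478\,(1-e^{-4E})\qquad\text{(Wannier-Stark)}.$$

For the two main benchmarks of Ref. [6], with − = ↓↑ and + = ↑↓, this gives the following bounds on $\langle F\rangle_\infty$.

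| Initial state | N | $w$, $w_b$ | Wannier-Stark | Two pauses |
|---|---|---|---|---|
| −+−+ | 8 | 4, 0 | ≤ 0.877 | ≥ 0.901 |
| −+−+−+− | 14 | 7, 1 | ≤ 0.804 | ≥ 0.839 |

All seven eight-site states of Ref. [6] have 3 ≤ $w$ ≤ 7, hence $0.055\le E\le0.147$. The concave function $0.478(1-e^{-4E})-E-0.014$ is positive at both ends of this interval. The pauses are therefore strictly better in every case.

## IV. Physical interpretation

Write $z=e^{i\int\omega\,dt}\zeta$. By Eq. (2), $z$ moves in the plane at unit speed with curvature ω. The cost of a hopping channel is its mean square distance from the origin. Three regimes follow.

| Controls | Best curve | Least cost per wall, in units of ε² |
|---|---|---|
| Constant Δ and U | Circle through the origin | 4 |
| Arbitrary Δ(t), with U = 0 | Circle centered at the origin | 2 |
| Arbitrary Δ(t) and U(t) | Rosette of arcs and segments | 1.803… |

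Constant fields cost $2/\omega_+^2+2/\omega_-^2\ge4$. Equality holds for Wannier-Stark localization, where the sudden start leaves the system in Bloch oscillation. Pausing the tilt moves the center of the circle to the origin. This halves the cost and is optimal without interactions (Appendices A, B and D).

Interactions lower the cost further. At U = ±1, one channel receives the whole curvature budget while the other moves straight. Alternating these roles keeps both curves closer to the origin on average than any circle does. The two rosettes have opposite orientations, so their contributions to superexchange cancel.

The optimum shares two features with the DRL policy: a saturated tilt and a sign-changing interaction. The optimal interaction, however, is periodic, with a half-period of about 0.141ħ/J at M = 10J. The learned interaction has no dominant frequency [6].

## V. Discussion

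We have replaced a numerical search for nonergodicity control by a sharp bound and protocols that attain it. The optimum reduces the Wannier-Stark infidelity by a factor $4/\gamma_*\approx2.22$. It also gives an absolute benchmark for future learning algorithms.

The results have the following limits.

- Optimality is asymptotic in J/M, and Theorem 1 keeps N fixed. At M = 10J we certify the gain from the pauses, but not the further gain from the square wave.
- If the closing bond is a wall, the bounds in Theorem 1 differ by $O(N^{-2})\epsilon^2$.
- On finite chains, the exact pulse for $G$ is shown to exist but is not given in closed form.
- Our comparison is with the Wannier-Stark benchmark of Ref. [6]. We have not rerun its agent.

Noise, measurement back-action and the exact optimum at finite J/M remain open.

## Appendix A: Geometric inequality

**Lemma.** Any solutions of Eq. (2) on $[0,L]$, with arbitrary initial values, satisfy

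$$\int_0^L(|\zeta_+|^2+|\zeta_-|^2)\,dt\ge\gamma_*L-C_0\tag{A1}$$

with an absolute constant $C_0$. If $|\omega_\pm|\le1$, the right side can be replaced by $2L-8$.

The second statement follows from a classical integration by parts [17]. We have $\frac{d}{dt}\mathrm{Re}\,\zeta\ge1-|\zeta|\ge(1-|\zeta|^2)/2$. Integrating between the first and last times with $|\zeta|\le1$ gives $\int_0^L(|\zeta|^2-1)\,dt\ge-4$. We now prove Eq. (A1).

### 1. A convexity estimate

For $0<\theta<\pi$, set
$$c=\theta\cot\theta,\qquad A=c^2+\theta^2/3,\qquad B=c^2+2c+\theta^2,$$
so that $4\gamma(\theta)=4+A+B$. Let $A_*,B_*$ be the values at $x_*$, and put $\mu=2A_*+B_*$. We claim that, for all $v>0$,

$$A/v^2+B/v+\mu v\ge A_*+B_*+\mu.\tag{A2}$$

For θ ≥ π/2, both $A$ and $B$ are at least their values at π/2. For $A$ this is clear, and for $B$ it follows from $dB/d\theta=(2c/\theta)(1-\theta^2/\sin^2\theta)\ge0$. It therefore suffices to consider θ ≤ π/2.

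Put $a=\theta^2$ and $k=-dc/da=1/3+2a/45+\cdots$. All Taylor coefficients of $k$ are positive. At $a=\pi^2/4$ one has $k=1/2$ and $dk/da=1/\pi^2$. The convex function $dk/da$ lies below $(1+2a/5)/18$ at both ends of $[0,\pi^2/4]$, hence throughout. Also $k^3\ge(1+2a/5)/27$.

Use $c\in[0,1]$ as the variable, with primes denoting $d/dc$. Then
$$-3\le a'=-1/k\le-2,\qquad -\tfrac32\le a''=-k^{-3}\,dk/da\le0.$$
Thus $A''\ge3/2$ and $B''\ge1/2$. The derivative $A'$ increases from −2/3 to 1, and $B'$ from 0 to 1. From $a\ge2(1-c)$ we get $A\ge5/9$ and $B\ge2$.

It follows that $3AA''\ge2A'^2$ and $2BB''\ge B'^2$, so $A^{1/3}$ and $B^{1/2}$ are convex. The functions $s^3/v^2$ and $s^2/v$ are jointly convex and increasing in $s\ge0$. Hence the left side of Eq. (A2) is convex in $(c,v)$. Its gradient vanishes at $(c(x_*),1)$, which proves the claim.

The same convexity shows that $x_*$ is the unique root in $(0,\pi/2)$ of

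$$3(1+2c)(\theta^2+c^2-c)=4\theta^2.\tag{A3}$$

The difference of the two sides changes sign between 1.40 and 1.41. This gives $0.70<A_*<0.73$ and $2.46<B_*<2.53$. Define
$$m=3+A_*+B_*+\mu,\qquad\lambda=m+\mu-1.$$
Then $2m-\lambda=4\gamma_*$, $m<10.25$ and $\lambda>12.88>2(m/3)^{3/2}$. Consequently

$$g(y):=\lambda-y(m-y^2)>0\qquad\text{for all }y\ge0.\tag{A4}$$

### 2. Cost of one excursion

Double the time variable, halve $\omega_\pm$, and write $2\zeta=p-iq$. Each channel then obeys
$$\dot p=1-\omega q,\qquad\dot q=\omega p,$$
with $|\omega_+|+|\omega_-|\le1$. Put $r^2=p^2+q^2$, so that $d(r^2)/dt=2p$. By $L^1$ approximation we may assume that ω is piecewise constant.

An excursion is an interval $[t_a,t_b]$ with $p=0$ at its ends and $p\ne0$ inside. We show that

$$I=\int_{t_a}^{t_b}(r^2+\lambda|\omega|-m)\,dt\ge0.\tag{A5}$$

The symmetry $(t,p)\to(-t,-p)$ lets us assume $p>0$. Replacing $(q,\omega)$ by $(|q|,\omega\,\mathrm{sgn}\,q)$ lets us assume $q\ge0$. Since $r$ increases, the endpoint values satisfy $q_a<q_b$, and $q\le q_b$ throughout. If $q_a^2\ge m$, Eq. (A5) is immediate, so assume $q_a^2<m$.

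The function $\Phi=p^3/3+(q^2-m)p$ vanishes at both ends, and
$$\dot\Phi=r^2-m+\omega q(m+p^2-q^2).$$
Subtract $\dot\Phi$ from the integrand and substitute $\omega\,dt=dq/p$. Then $I$ becomes an integral over levels $y$ of a sum over the crossings of $q=y$. The weights are

$$\frac{g(y)}p-yp\quad\text{(upward)},\qquad\frac{2\lambda-g(y)}p+yp\quad\text{(downward)}.\tag{A6}$$

At a fixed level, $p$ increases from one crossing to the next because $r$ increases. An upward crossing at $p_1$ and the next downward crossing at $p_2$ together contribute
$$g\,(1/p_1-1/p_2)+2\lambda/p_2+y(p_2-p_1)\ge0.$$
A downward crossing with no predecessor requires $y<q_a<\sqrt m$. There $2\lambda-g>0$, so its weight is positive. We may thus discard all but the last crossing of each level $y\in(q_{\min},q_b)$, and that crossing is upward.

Next, $d(r^2-2q)/dt=2p(1-\omega)\ge0$, so
$$p^2+(q-1)^2\le(q_b-1)^2.$$
Levels just below $q_b$ are visited, so $R=q_b-1$ is positive. We can write $q_{\min}=1+R\cos\theta$ with $0<\theta\le\pi$.

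By Eq. (A4), the upward weight decreases with $p$. Replacing $p$ by its upper bound $\sqrt{R^2-(y-1)^2}$ therefore lowers $I$. The result is the cost of a comparison excursion. That excursion has ω = 0 at $q=q_{\min}$ for a time $l=R\sin\theta$, followed by ω = 1 for a time θ. Direct integration gives
$$I\ge l^3/3+(q_{\min}^2+2-m)\,l+(R^2+\mu)\theta.$$
For θ = π the right side is positive. Otherwise put $v=\theta/l$. The right side then equals
$$l\left[A/v^2+B/v+\mu v+3-m\right],$$
which is nonnegative by Eq. (A2). This proves Eq. (A5).

### 3. Arbitrary time intervals

A time interval consists of excursions, intervals with $p\equiv0$, and at most two incomplete excursions. Where $p\equiv0$, we have $\omega q=1$, and the integrand in Eq. (A5) equals $g(|q|)/|q|>0$.

In an incomplete excursion, discard the part with $r^2>m$, where the integrand is positive. Extend both ends of the remainder with ω = 1 until $p=0$. Each extension takes a time at most π and has $r\le\sqrt m+2$. By Eq. (A5), the incomplete excursion thus costs at least a negative absolute constant.

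Adding the two channels and using $|\omega_+|+|\omega_-|\le1$ gives
$$\int(r_+^2+r_-^2)\,dt\ge(2m-\lambda)\times\text{duration}-\text{const}.$$
Undoing the rescaling gives Eq. (A1). ∎

## Appendix B: Lower bounds for arbitrary controls

Fix a wall $(j,j+1)$ and a block Λ of sites containing it. Let Π project onto the initial configuration in Λ. Let $h$ move one of the two fermions of the wall across it, and let ω be the energy cost. Set $O=\Pi h^\dagger$. Then $\Pi'=O^\dagger O$ projects onto the configuration after the hop, and
$$[\Delta X+UD,O]=-\omega O,\qquad\Pi[K,O]\Pi=-\Pi,\qquad\|[K,O]\|\le C_\Lambda.$$
Hence the exact expectation value $\zeta=\langle O\rangle/(i\epsilon)$ satisfies

$$\dot\zeta=1-i\omega\zeta+f,\qquad|f|\le C_\Lambda\sqrt{1-\langle\Pi\rangle},\qquad\epsilon^2|\zeta|^2\le\langle\Pi'\rangle.\tag{B1}$$

The last inequality is Cauchy-Schwarz. Equation (B1) holds at all times.

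Divide $[0,T]$ into windows of length $L=T/\lceil T\sqrt\epsilon\rceil$. Then $L\le\epsilon^{-1/2}$ and $1/L\le\sqrt\epsilon+1/T$. In each window, ζ differs from a solution of Eq. (2) by at most the integral of $|f|$ over that window. The Lemma and Minkowski's inequality give

$$\langle|\zeta_+|^2+|\zeta_-|^2\rangle_T^{1/2}\ge(\gamma_*-C_0/L)_+^{1/2}-CL\,\langle1-\Pi\rangle_T^{1/2}.\tag{B2}$$

*Proof of Theorem 1(a).* Take Λ to be the whole chain, so that $\langle\Pi\rangle=F$. The $2w$ projectors Π′ are orthogonal to each other and to Π. Thus
$$1-F\ge\epsilon^2\sum_{\rm walls}(|\zeta_+|^2+|\zeta_-|^2).$$
If $1-\langle F\rangle_T\ge\gamma_*w\epsilon^2$, there is nothing to prove. Otherwise the last term of Eq. (B2) is $O(\sqrt\epsilon)$, and squaring gives the claim. ∎

For U = 0, the second part of the Lemma replaces $\gamma_*$ by 2.

*Lower bound in Theorem 2.* Take $\Lambda=\{j-1,\dots,j+2\}$. Local number-conserving observables keep the spatial period of the pattern, and the mean density is conserved. The unit-cell average of $\langle1-n_{j,\sigma_j}\rangle$ therefore also equals $\mathcal M$, which gives $1-\langle\Pi\rangle\le C\mathcal M$.

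At most two projectors Π′ place a doublon at a given site $i$. They are orthogonal, because one has site $i-1$ empty and the other has it singly occupied. Their sum is therefore at most $n_{i,-\sigma_i}$. The preceding argument now applies with $\mathcal M$ in place of $1-F$. ∎

## Appendix C: Attainment of the bounds

### 1. Periodic orbit and loading

Let Δ = 1, with U = +1 on $[0,x)$ and U = −1 on $[x,2x)$, repeated periodically. Put $q_0=(1+x\cot x)/2$. Equation (2) has the periodic solution starting from

$$\zeta_+=-\zeta_-=x/2-iq_0.\tag{C1}$$

Indeed, $\zeta_+$ rotates about $-i/2$ through the angle $2x$ to $-x/2-iq_0$, and then returns along a straight segment. The other channel is $\zeta_-(t+x)=\overline{\zeta_+(t)}$. The mean of $|\zeta_+|^2$ is $(3+x^2/\sin^2x)/4$ on the arc and $q_0^2+x^2/12$ on the segment. The mean of $|\zeta_+|^2+|\zeta_-|^2$ is the sum of these two numbers, which is γ(x).

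Five segments lead from $\zeta_\pm=0$ to Eq. (C1). In the first three, U = 0, so $\zeta_-=\bar\zeta_+$. The values Δ = ±1 rotate $\zeta_+$ about ∓i. The intermediate target is $\zeta_0=-x/2-\pi-iq_0$.

1. Apply Δ = 1 for a time π, reaching $\zeta_+=-2i$.
2. Apply Δ = −1 until $|\zeta_++i|=|\zeta_0+i|$. This is possible because the distance covers $[1,5]$, and $|\zeta_0+i|\approx3.9$.
3. Apply Δ = 1 until $\zeta_+=\zeta_0$.
4. Apply $\Delta=-U=\pi/(\pi+x)$ for a time $\pi+x$. This adds $\pi+x$ to $\zeta_+$, while $\zeta_-$ makes a full turn.
5. Apply Δ = U = 1 for a time π. This adds π to $\zeta_-$, while $\zeta_+$ makes a full turn.

We will need $x/\pi$ to be irrational. This holds at $x_*$. Otherwise $\cot x_*$ would be algebraic and nonzero. Equation (A3), divided by θ, would then be a quadratic equation for $x_*$ with algebraic coefficients, contradicting the transcendence of π.

If $w_b=1$, we instead choose $x$ with $x/\pi$ irrational, $|\sin\nu x|\ge1/N$ and $|x-x_*|\le\pi/(\nu N)$. This changes $w\gamma$ by $O(N^{-3})$.

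The closing bond has $\omega=U\mp\nu\Delta$. During loading, $|\omega|\ge(\nu-1)/2$, so its amplitudes are $O(1/N)$. Under the square wave, $\zeta+i/\omega$ rotates through $2\nu x$ per period and jumps by $2/(\nu^2-1)$ at each switch. For the chosen $x$, its periodic orbit is therefore also $O(1/N)$.

### 2. Stability of the square wave

We construct $2x$-periodic vectors $\chi_1,\chi_2,\chi_3$ satisfying
$$i\dot\chi_k=(X+UD)\chi_k-K\chi_{k-1},\qquad\chi_0=\psi_0.$$
In a sector $X=n\ne0$, the homogeneous propagator over one period is $e^{-2ixn}\ne1$. A unique periodic solution therefore exists there. Each hop changes the parity of $X$, so the sector $X=0$ occurs only for $k=2$. In that sector we need

$$\int_0^{2x}e^{i\Theta(t)D}\,(K\chi_1)_{X=0}\,dt=0,\qquad\Theta(t)=\int_0^tU\,dt'.\tag{C2}$$

Let $h_{b,\pm}$ be the spin-summed hop across bond $b$ in the two directions. Then $\chi_1=i\sum_{b,\pm}\zeta_{b,\pm}h_{b,\pm}\psi_0$, where the $\zeta_{b,\pm}$ are the periodic solutions above. Two hops return to $X=0$ only if they have opposite directions, and either both cross the closing bond or neither does. There are three cases.

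*Bonds sharing one site.* Both hops enter, or both leave, a singly occupied site. The term vanishes.

*Disjoint bonds.* The hops commute and create two doublons. The integrand is proportional to
$$e^{2i\Theta}(\zeta_++\zeta_-)=\frac{d}{dt}\left(e^{2i\Theta}\zeta_+\zeta_-\right),$$
which integrates to zero.

*The same bond.* Here $h_{b,-}h_{b,+}\psi_0=h_{b,+}h_{b,-}\psi_0$, since both operators act as twice the singlet projector. This vector has $D=0$. Uniqueness of the periodic solution gives $\zeta_-(t+x)=\overline{\zeta_+(t)}$ on every bond. Hence
$$\int_0^{2x}(\zeta_++\zeta_-)\,dt=\int_0^{2x}2\,\mathrm{Re}\,\zeta_+\,dt=\int_0^{2x}\frac{d}{dt}|\zeta_+|^2\,dt=0.$$

This proves Eq. (C2). The periodic vector $\chi=\sum_{k=0}^3\epsilon^k\chi_k$ thus solves the Schrödinger equation with a residual $O(\epsilon^4)$.

After loading, the state is $\chi(0)+\epsilon\xi+O(\epsilon^2)$. Here ξ = 0 if $w_b=0$. Otherwise ξ lies in the sector $|X|=\nu$ and has norm $O(1/N)$.

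The Floquet operator is $e^{-2ixX}+O(\epsilon)$, and different values of $X$ give different unperturbed eigenvalues. The projector onto $|X|=\nu$ is therefore within $O(\epsilon)$ of a spectral projector. So the evolved ξ stays in that sector up to $O(\epsilon)$ for all times. That sector is orthogonal to the terms of $\chi_1$ with $|X|=1$. Duhamel's formula now gives

$$\sqrt{1-F(t)}\le\epsilon\left[w(|\zeta_+|^2+|\zeta_-|^2)+w_b\,O(N^{-2})\right]^{1/2}+C(\epsilon^2+\epsilon^4t).$$

During loading, $1-F=O(\epsilon^2)$. Squaring and averaging proves Theorem 1(b). ∎

### 3. Exact echo on a finite chain

Let $\mathcal G$ be the connected Lie group generated by $iK$ and $iX$, and fix δ > 0. Consider piecewise constant controls with U = 0, $|\Delta|\le\epsilon$ and duration at most δ/ε. By rescaling time, their set of propagators is independent of ε.

Krener's theorem [18] states that a bracket-generating control system reaches a set with nonempty interior within any positive time. Choose $V_0$ in the interior of our set. By Eq. (4), $\bar V_0=GV_0^{-1}G$ is also in the set.

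The pulse Δ = 1, U = 0 of duration π gives $G_\epsilon=e^{-i\pi(X-\epsilon K)}$, which tends to $G$ in $\mathcal G$. Hence
$$V_1:=G_\epsilon^{-1}\bar V_0^{-1}G\to V_0.$$
For small ε, $V_1$ is therefore reachable, and $\bar V_0G_\epsilon V_1=G$ exactly. This pulse for $G$ lasts at most $2\delta/\epsilon+\pi$.

Let $V$ be the protocol of Theorem 1(b), run for a time $\eta\epsilon^{-3}$ with η < 1. Repeat the cycle $V,G,\bar V,G$. Since $G\psi_0=\psi_0$, the fidelity during $\bar V$ retraces its values during $V$. Bounding $1-F$ by 1 during the two $G$ pulses gives
$$\epsilon^{-2}(1-\langle F\rangle_\infty)\le\gamma_*w+\beta+C\eta+2\delta/\eta+O_\eta(\epsilon).$$
Take $\delta=\eta^2$ and let η → 0 slowly with ε. This proves Theorem 1(c). ∎

### 4. Exact echo on the infinite chain

For U = 0, the one-particle propagator is [3]
$$e^{i\epsilon(\zeta_+S+\bar\zeta_+S^\dagger)}\,e^{-i\phi\mathsf X},$$
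where $S$ is the shift, $\mathsf X$ is the position operator and $\zeta_+(0)=0$. Apply Δ = −1, 1, −1 for times π/3, 5π/3, π/3. This is a closed three-arc curve of Ref. [12]. It ends with φ = π and $\zeta_+=0$, so it implements $G$ exactly for every ε.

Use this pulse in the echo, with $V$ the square-wave protocol of fixed duration $L$. In the interaction picture of the on-site terms, the Dyson series of a local observable converges when εL is small [19]. Throughout one cycle it gives
$$\mathcal M(t)=n_w\epsilon^2(|\zeta_+|^2+|\zeta_-|^2)+O_L(\epsilon^3).$$
The cycle average of the bracket is $\gamma_*+O(1/L)$, and the cycle repeats exactly. Taking $L$ large completes the proof of Theorem 2. ∎

## Appendix D: Estimates at finite hopping

We prove Theorem 3. With U = 0, the one-particle propagator $u$ is generated by $\Delta\mathsf X-\epsilon(S+S_b+\text{h.c.})$, where
$$S=\sum_{j<N}|j+1\rangle\langle j|,\qquad S_b=|1\rangle\langle N|.$$
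Let $P$ project onto the sites with $\sigma_j=\uparrow$. Put $P(t)=uPu^\dagger$ and $d(t)=\|P(t)-P\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

The determinant formula for overlaps gives $F=\prod_i(1-s_i^2)$, where the $s_i$ are the singular values of $(1-P)uP$ and $Pu(1-P)$. Since $\sum_is_i^2=d$,

$$1-e^{-d}\le1-F\le d.\tag{D1}$$

### 1. Moving frame

Suppose $[\mathsf X,Y]=\kappa Y$ and $\dot\zeta=1-i\kappa\Delta\zeta$, with ζ(0) = 0. Then $\Omega=\epsilon(\zeta Y+\text{h.c.})$ satisfies $\dot\Omega+i\Delta[\mathsf X,\Omega]=\epsilon(Y+Y^\dagger)$.

Put $k_s=e^{-is\Omega}(Y+Y^\dagger)e^{is\Omega}$. The substitution $u=e^{i\Omega}u'$ changes $\Delta\mathsf X-\epsilon(Y+Y^\dagger)$ into
$$\Delta\mathsf X+\epsilon\int_0^1(k_s-k_1)\,ds=\Delta\mathsf X-2\epsilon^2\,\mathrm{Im}\,\zeta\int_0^1s\,e^{-is\Omega}[Y,Y^\dagger]e^{is\Omega}\,ds.$$

Apply this first to $Y=S_b$, with κ = −ν, and call the resulting quantities $\zeta_b,\Omega_b$. Then apply it to $Y=S$, with κ = 1. Here
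$$[S,S^\dagger]=-[S_b,S_b^\dagger]=Z:=|N\rangle\langle N|-|1\rangle\langle1|,$$
$$\|[\Omega_b,S+S^\dagger]\|_2=2\epsilon|\zeta_b|,\qquad\|[\Omega,Z]\|_2=2\epsilon|\zeta|.$$
Thus $u=Wu'$ with $W=e^{i\Omega_b}e^{i\Omega}$, and $u'$ has the generator

$$\Delta\mathsf X-\epsilon^2(\mathrm{Im}\,\zeta)Z+\rho,\qquad\|\rho\|_2\le\tfrac43\epsilon^3|\zeta|^2+(2+\sqrt2)\epsilon^2|\zeta_b|.\tag{D2}$$

### 2. Loading by two pauses

The quantities $e^{i\phi}(\zeta+i)$ and $e^{-i\nu\phi}(\zeta_b-i/\nu)$ are constant while Δ = 1. During a pause they change at the rates $e^{i\phi}$ and $e^{-i\nu\phi}$. They start from $i$ and $-i/\nu$, and end at
$$i-2i\ell\cos\alpha=0,\qquad-i/\nu+2i^\nu\ell\cos\nu\alpha=0,$$
by Eq. (5). After the second pause ends, at time $t_0$, we therefore have ζ = −i and $\zeta_b=i/\nu$ for all later times.

For ν ≥ 7, we have α < 1/4, ℓ < 0.5161 and $t_0<6$. Before the first pause, $|\zeta|^2=2-2\cos t$ and $|\zeta_b|\le2/\nu$. The remaining loading time is $2\alpha+2\ell<1.533$, and during it $|\zeta|\le2$ and $|\zeta_b|\le2/\nu+\ell$. Hence
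$$\int_0^{t_0}|\zeta|^2dt\le18,\qquad\int_0^{t_0}|\zeta_b|\,dt\le2.51.$$
The diagonal terms in Eq. (D2) commute with $P$. At ε = 0.1 this gives

$$\|P(t_0)-WPW^\dagger\|_2\le\int_0^{t_0}\|\rho\|_2\,dt\le0.110.\tag{D3}$$

### 3. Long-time averages

From now on, $W$, Ω and $\Omega_b$ take their final values. The final Hamiltonian, which is the Wannier-Stark Hamiltonian, equals $W(\mathsf X+\epsilon^2Z+\rho)W^\dagger$ with $\|\rho\|_2\le0.00622$. The diagonal part has spacings at least 1, so the spectrum is simple.

Order the eigenvectors $v_n$ by energy, and let $\tilde P$ project onto those with $\sigma_n=\uparrow$. For $j\ne n$, the eigenvalue equation gives
$$|\langle j|W^\dagger v_n\rangle|\le|\langle j|\rho W^\dagger v_n\rangle|/(1-\|\rho\|_2).$$
Summing the squares yields

$$\|\tilde P-WPW^\dagger\|_2\le0.0063.\tag{D4}$$

Put $\Omega'=\Omega+\Omega_b$. Then
$$\|W-e^{i\Omega'}\|_2\le\tfrac12\|[\Omega_b,\Omega]\|_2=\epsilon^2/\nu,$$
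so $\tilde P$ is within 0.008 of $e^{i\Omega'}Pe^{-i\Omega'}$ in the same norm. Moreover, $\|\Omega'\|\le0.2$ and $\|[P,\Omega']\|_2^2=0.02w'$. In the eigenbasis of Ω′ one sees that
$$\frac{\sin0.2}{0.2}\,\|[P,\Omega']\|_2\le\|[P,e^{i\Omega'}]\|_2\le\|[P,\Omega']\|_2.$$
This proves the stated bounds on $E:=\|P-\tilde P\|_2^2$. It also gives $\|P-\tilde P\|\le0.208$ in operator norm.

Define $e_n=\|(P-\tilde P)v_n\|^2$ and $e_n'=\|(P(t_0)-\tilde P)v_n\|^2$, so that $\sum_ne_n=E$. Time averaging removes the off-diagonal elements of $P(t)$ in the eigenbasis. Hence

$$\langle d\rangle_\infty=\sum_n\left[e_n(1-e_n')+e_n'(1-e_n)\right].\tag{D5}$$

For the two pauses, Eqs. (D3) and (D4) give $\sum_ne_n'\le0.1163^2<0.014$. Equation (D1) then yields $1-\langle F\rangle_\infty\le E+0.014$.

For Wannier-Stark localization, Eq. (D5) holds with $e_n'=e_n\le0.208^2$. Thus $\langle d\rangle_\infty\ge1.912E$. Also $d(t)\le4E$, because $\tilde P$ is conserved. By concavity,
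$$1-e^{-d}\ge\frac{d}{4E}\,(1-e^{-4E}),$$
and averaging gives $1-\langle F\rangle_\infty\ge0.478(1-e^{-4E})$. ∎

For small ε, the same estimates give $E=2w'\epsilon^2+O(\epsilon^3)$ and $\sum_ne_n'=O(\epsilon^4)$. The two mean infidelities are then $2w'\epsilon^2$ and $4w'\epsilon^2$, up to $O(\epsilon^3)$, as used in Sec. IV. For an open chain, omit $S_b$ and take α = 0.
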